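# Asymptotically exact phase boundary of a Heisenberg spin-Peierls model with quantum phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the phase boundary of the spin-1/2 Heisenberg chain coupled to quantum phonons whose frequency $\omega$ is small compared with the exchange $J$. The transition then lies at weak coupling in the continuum theory, with expansion parameter $1/\ln(J/\omega)$. At second order the critical coupling obeys $X-\frac12\ln X=\ln(J/\omega)+0.5496+O(1/X)$, where $X=(2\pi)^3(g_c/\omega)^4$. No parameter is fitted. We also obtain the gap above threshold, including its prefactor. It is a continuously varying power of $\omega/J$, so the static approximation overestimates it by a factor that diverges in the adiabatic limit.

---

An antiferromagnetic spin-1/2 chain on a classical lattice dimerizes at any spin-lattice coupling [1]. Zero-point motion of the lattice changes this conclusion, which matters for materials such as CuGeO$_3$. Fast phonons act as a frustrating exchange, and this must exceed a threshold before a gap opens [2]. Bursill, McKenzie and Hamer [3] found with the density-matrix renormalization group (DMRG) that a Kosterlitz-Thouless (K-T) transition at a nonzero coupling $g_c$ persists up to $J/\omega=10$.

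Monte Carlo and DMRG studies have since located the transition in related models [4–7], and $g_c(\omega)$ has been fitted to power laws [7]. Slow phonons are hard to treat numerically, because the chain must be much longer than $J/\omega$ sites. The closest analytical work is that of Citro, Orignac and Giamarchi [8] (see also Ref. [9]). They derived one-loop flow equations in which the retarded interaction competes with the marginal operator of the chain. That work contains the mechanism used below and the power counting behind the leading logarithm. However, a one-loop calculation with a short-distance cutoff fixes neither the coefficient of that logarithm nor its scale.

Here we calculate both. Our main result, for the model (3) below, is that as $\omega/J\to0$

$$
X-\tfrac12\ln X=\ln\frac J\omega+C+O(1/X),\qquad X\equiv(2\pi)^3\Big(\frac{g_c}{\omega}\Big)^4 . \tag{1}
$$

With $a_m=4^{-m}\binom{2m}{m}$, the constant is

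$$
C=\tfrac32\ln\frac\pi2+\tfrac14-\mu=0.5496,\qquad
\mu=3+\frac{\pi^2}{2}\sum_{m\ge0}a_m^2\,(a_m^2-5a_{m+1}^2)=0.3777 . \tag{2}
$$

Thus $g_c/\omega$ grows as $(2\pi)^{-3/4}[\ln(J/\omega)]^{1/4}$. The gap is given in Eq. (26). These results are controlled asymptotic expansions within the standard continuum description of the chain. They are not mathematical theorems about the lattice model.

The Hamiltonian is that of Ref. [3],

$$
\mathcal H=\sum_j\big[J+g\,(b_{j+1}+b_{j+1}^\dagger-b_j-b_j^\dagger)\big]h_j+\omega\sum_j b_j^\dagger b_j ,\qquad h_j=\vec S_j\cdot\vec S_{j+1}. \tag{3}
$$

As a regulator we multiply $S^z_jS^z_{j+1}$ by $\cos\pi\epsilon$, and let $\epsilon\to0^+$ at the end. We write $p=1+\delta=1/(1-\epsilon)$. The staggered parts of $h_j$ and $S^z_j$ are $(-1)^jc_d\cos\phi$ and $(-1)^jc_s\sin\phi$. The free boson $\phi$ is normalized so that $\langle\prod_i e^{in_i\phi(z_i)}\rangle=\prod_{i<j}|z_i-z_j|^{p\,n_in_j}$ when $\sum n_i=0$.

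The phonons can be integrated out exactly. They couple $g(h_{j-1}-h_j)$ to itself through the kernel $e^{-\omega|\tau-\tau'|}$. We measure time in units of $1/\omega$ and distance in units of $\ell=v/\omega$, where $v\to\pi J/2$ is the spin velocity. With $z=\tau+ix$ the action is

$$
S=\int d^2z\left[\frac{(\nabla\phi)^2}{4\pi p}+\frac{u}{2\pi}\cos2\phi-\frac{y}{2\pi}\int_{-\infty}^{\infty}\!ds\,e^{-|s|}\cos\phi(z+\tfrac s2)\cos\phi(z-\tfrac s2)\right], \tag{4}
$$

where $y=4\pi c_d^2(g/\omega)^2\ell^{-\delta}$. The omitted operators have higher dimension, and their effects are suppressed by powers of $\omega/J$. The umklapp amplitude $u=u_0\ell^{-2\delta}$ is known exactly [10]:

$$
u_0=-\frac{4\Gamma(p)}{\Gamma(1-p)}\left[\frac{\Gamma(\frac12+\frac1{2\epsilon})}{2\sqrt\pi\,\Gamma(1+\frac1{2\epsilon})}\right]^{2\delta}>0 . \tag{5}
$$

Short-distance singularities are defined by analytic continuation in $p$.

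Perturbation theory in $u$ has poles at $\delta=0$. Following Zamolodchikov and Lukyanov [10,11], we absorb them into running couplings that obey

$$
\frac{d\lambda_\parallel}{d\ln r}=-\frac{\lambda_\perp^2}{1-\lambda_\parallel/2},\qquad
\frac{d\lambda_\perp}{d\ln r}=-\frac{\lambda_\parallel\lambda_\perp}{1-\lambda_\parallel/2}. \tag{6}
$$

We choose the solution

$$
\lambda_\parallel=2\epsilon\frac{1+q}{1-q},\qquad \lambda_\perp=\frac{4\epsilon\sqrt q}{1-q},\qquad \sqrt q\,(1-q)^\delta=\frac{u\,r^{-2\delta}}{4\epsilon}. \tag{7}
$$

At $r=1$ this gives $\lambda_\perp=u+O(u^3)$ and $\lambda_\parallel=2\epsilon+u^2/4\epsilon+O(u^4)$. Renormalized quantities at a given scale are power series in the running couplings at that scale. Their coefficients can therefore be read off from bare perturbation theory at small $\delta$.

In the isotropic limit $\lambda_\parallel=\lambda_\perp=\lambda$ and $1-q\simeq4\epsilon/\lambda$. Equations (5) and (7) then give

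$$
\lambda^{-1}+\tfrac12\ln\lambda=\ln\big(\sqrt{8\pi}\,e^{\gamma-1/2}\,r\big), \tag{8}
$$

with $r$ in lattice units and $\gamma$ Euler's constant.

At distances beyond $\ell$ the retarded term is equivalent to a sum of local operators. Translation and SU(2) symmetry allow no relevant operator, so the phonons only change the velocity and replace $\lambda$ by some $\lambda_{\rm eff}$. The chain is gapless for $\lambda_{\rm eff}>0$ and dimerized for $\lambda_{\rm eff}<0$ [12]. Since $\lambda(\ell)\simeq1/\ln(J/\omega)$ is small, a weak retarded term suffices to reverse its sign. This is why the transition can be located perturbatively.

We first need the strength of the retarded term. It is set by the staggered dimer correlation $(-1)^rG_d(r)$ of the chain without phonons. The staggered part $(-1)^rG_s(r)$ of $\langle S^z_0S^z_r\rangle$ is known at $\epsilon=0$ [13,14]:

$$
rG_s(r)=(2\pi)^{-3/2}\lambda^{-1/2}\big[1+\tfrac58\lambda+O(\lambda^2)\big]. \tag{9}
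$$

To relate $G_d$ to $G_s$ we use a result of Pasquier and Saleur [15]. The lowering operator $F$ of the quantum group commutes with the bulk operators

$$
e_j=h_j+\tfrac i2\sin(\pi\epsilon)\,(S^z_j-S^z_{j+1}).
$$

For generic $\epsilon$, $F$ maps the $S^z=1$ sector of a periodic ring injectively into the $S^z=0$ sector of a ring with twist $2\pi\epsilon$, and it intertwines the two Hamiltonians.

Let $|1\rangle$ and $|0\rangle$ be the lowest states of these sectors. Their scaling dimensions are $p(1-\epsilon)^2/2$ and $p\epsilon^2/2$. For small $\epsilon$, $|0\rangle$ lies below every periodic $S^z=1$ level, so $\langle0|F=0$ and hence $\langle0|e_jF|1\rangle=0$. The dimension of $F|1\rangle$ identifies it as the state obtained from $|0\rangle$ by one of the operators $e^{\pm i\phi}$. One exponential must therefore be absent from the staggered part of $e_j$, which is $c_d\cos\phi+ic_s\sin(\pi\epsilon)\sin\phi$. Hence

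$$
|c_d|=|c_s|\sin\pi\epsilon . \tag{10}
$$

The first-order correction to the correlators involves the integral

$$
\int\frac{d^2w}{|w|^{2p}|w-1|^{2p}}=\frac{\pi\,\Gamma(-\delta)^2\,\Gamma(1+2\delta)}{\Gamma(1+\delta)^2\,\Gamma(-2\delta)}=-\frac{2\pi}{\delta}\big[1+O(\delta^3)\big].
$$

To this order

$$
G_{d,s}=\tfrac12c_{d,s}^2\,r^{-p}\left[1\pm\frac{u_0r^{-2\delta}}{2\delta}\right]. \tag{11}
$$

Define $R=(G_d/G_s)^{1/2}/\sin\pi\epsilon$, which by (10) tends to 1 as $r\to\infty$. The shift $\phi\to\phi+\pi/2$ exchanges the two operators and reverses $u$, so $\ln R$ is odd in $\lambda_\perp$. Together with (11) this gives $d\ln R/d\ln r=-\lambda_\perp[1+O(\lambda_\parallel^2)]$. Integrating from infinity with (6),

$$
R=\frac{\lambda_\parallel+\lambda_\perp}{2\epsilon}\exp\big[-\tfrac12\lambda_\perp+O(\lambda_\parallel^2)\big],
$$

uniformly in $\epsilon$. At $\epsilon=0$ we obtain $G_d=\pi^2\lambda^2[1-\lambda+O(\lambda^2)]\,G_s$.

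We define the renormalized spin-phonon coupling by $W=8\pi(g/\omega)^2\,\ell\,G_d(\ell)$. In bare perturbation theory $W=y(1+u/2\delta+\dots)$. For the Heisenberg chain

$$
W=(2\pi)^{3/2}\Big(\frac g\omega\Big)^2\lambda^{3/2}\big[1-\tfrac38\lambda+O(\lambda^2)\big]. \tag{12}
$$

From now on all running couplings are taken at the scale $\ell$.

We now calculate $\lambda_{\rm eff}$. Expanding $e^{-S}$ produces a Coulomb gas with three kinds of object, whose weights per unit area are:

- point charges $\pm2$, with weight $-u/4\pi$;
- pairs of like unit charges a time $t>0$ apart, with weight $(y/4\pi)\,e^{-t}t^{p}\,dt$;
- dipoles of signed length $s$, with weight $(y/4\pi)\,e^{-|s|}|s|^{-p}\,ds$.

From a distance a pair acts as a point charge, so at first order $u$ becomes $u-y\Gamma(1+p)$. At second order the only clusters of charge 2 are a point or a pair accompanied by one dipole. Including the dipoles within a large distance $\Lambda$, the amplitude is

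$$
u(\Lambda)=u\Big[1+\frac{yA}{2\pi}\Big]-y\,\Gamma(1+p)\Big[1+\frac{yB}{2\pi}\Big], \tag{13}
$$

$$
A=\int_0^\infty\!ds\,e^{-s}s^{-p}\,\Phi(s,0),\qquad B=\int_0^\infty\!ds\,dt\;e^{-s-t}\,\frac ts\,\Phi(s,t).
$$

Here, with $\alpha=(s+t)/2$ and $\beta=(s-t)/2$,

$$
\Phi(s,t)=\int_{|z|<\Lambda}d^2z\left\{\left|\frac{(z+\alpha)(z+\beta)}{(z-\alpha)(z-\beta)}\right|^{p}-1\right\}.
$$

Since $B$ has no pole, it is evaluated at $p=1$.

For $\Phi(s,0)$, a small disc of radius $r_0$ about $z=s/2$ contributes $-(\pi s^2/\delta)(s/r_0)^{2\delta}$. The remaining region is elementary at $p=1$ and contributes $\pi s^2[2\ln(\Lambda/r_0)-1]$. Hence $\Phi(s,0)=\pi s^2[2\ln(\Lambda/s)-1-1/\delta]$ up to $O(\delta)$, and

$$
A=\pi\big[2\ln\Lambda-1/\delta-2+\gamma\big]. \tag{14}
$$

For $t>0$ we symmetrize the integrand under $z\to-z$. With $Y^2=(z^2-\alpha^2)(z^2-\beta^2)$ it becomes $(|z^2+\alpha\beta|^2+s^2|z|^2)/|Y|^2-1$. Let $k=\beta/\alpha$. Let $K,E$ be the complete elliptic integrals of modulus $|k|$, and $K',E'$ the complementary ones. For real $c$ and $\Lambda\to\infty$,

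$$
\int_{|z|<\Lambda} d^2z\,\frac{|z|^2}{|Y|^2}=\pi\ln\frac{4\Lambda^2}{st}, \tag{15}
$$

$$
\int_{|z|<\Lambda} d^2z\left(\frac{|z^2+c\alpha^2|^2}{|Y|^2}-1\right)=4\alpha^2\,[(1+c)K-E]\,[E'+cK'] . \tag{16}
$$

Equation (15) follows from the substitution $2z^2=\alpha^2+\beta^2+st\cosh w$.

The first term in (16) is the Jacobian of the Schwarz-Christoffel map $f(z)=\int(z^2+c\alpha^2)\,dz/Y$ of the upper half plane. This map sends the real axis to a straight line with one rectangular loop, of signed half-width $\alpha[(1+c)K-E]$ and height $\alpha[E'+cK']$. Since $f=z+O(1/z)$, the large semicircle contributes no excess area. By Green's theorem each half plane contributes the area of the rectangle, which proves (16).

We set $c=k$, write $s=\alpha(1+k)$ and $t=\alpha(1-k)$, and integrate over $\alpha$. The result is

$$
B=\pi\big[2\ln\Lambda+2\zeta\big],\qquad \zeta=\ln2-1+\gamma+\tfrac12\mu , \tag{17}
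$$

$$
\mu=\frac3\pi\int_{-1}^1dk\,\frac{1-k}{1+k}\,[(1+k)K-E]\,[E'+kK'] . \tag{18}
$$

This integral equals the series in (2) [16], and $\zeta=0.4592$.

The dipoles beyond $\Lambda$ add $y(\partial_\tau\phi)^2/4\pi$ to the action density. They multiply the correlator of two distant charges $\pm2$ by

$$
1+\frac y\pi\int d^2z\left(\partial_\tau\ln\left|\frac{z-z_1}{z-z_2}\right|\right)^2=1+y\left[2\ln\frac r\Lambda+\cos2\theta\right],
$$

where $z_1-z_2=re^{i\theta}$ and the two discs of radius $\Lambda$ are excluded. In the new Gaussian theory the normalized correlator is $[x^2+(1-y)\tau^2]^{-2+y}$, and the two area elements supply a factor $1-y$. Their product is $r^{-4}\{1+y[2\ln r+\cos2\theta]\}$. The correctly normalized amplitude is therefore (13) with $\ln\Lambda=0$:

$$
u_{\rm eff}=u\Big[1-\frac y2\Big(\frac1\delta+2-\gamma\Big)\Big]-y\big[1+(1-\gamma)\delta\big]-\zeta y^2 . \tag{19}
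$$

On substituting $y=W(1-u/2\delta)$ the pole cancels, as renormalizability requires. To second order in the running couplings,

$$
\lambda_\perp^{\rm eff}=\lambda_\perp-W-\tfrac12W\big[(1-\gamma)\lambda_\parallel+\lambda_\perp\big]-\zeta W^2 . \tag{20}
$$

At the isotropic point this is $\lambda_{\rm eff}$. It changes sign at

$$
W_c=\lambda\big[1-\tfrac12(\gamma+\ln4+\mu)\lambda+O(\lambda^2)\big]. \tag{21}
$$

Combining (12) and (21) gives $X=\lambda^{-1}-(\gamma+\ln4+\mu-\frac34)+O(\lambda)$. Inserting this in (8) with $r=\pi J/2\omega$ yields Eqs. (1) and (2).

The calculation admits three checks. First, it does not use SU(2) symmetry, so an independent calculation of $\lambda_\parallel^{\rm eff}$ must agree with (20) at the isotropic point. That coupling follows from the dielectric constant of the Coulomb gas:

$$
p_{\rm eff}=p\,\big(1-\tfrac12\sigma+\tfrac18\sigma^2-\pi p\,\Pi\big),\qquad\sigma=p\,y\,\Gamma(3-p).
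$$

Here $\Pi$ is the second-order connected mean square dipole moment per unit area, with relative positions integrated over a large disc. The $\sigma^2$ term includes the Clausius-Mossotti correction for that shape.

The terms in $\Pi$ that contain $u$ are scaleless integrals over $z^2$ and vanish. Two opposite pairs give $y^2\Gamma(1+p)^2[1/(2\delta)+\ln4-2+2\gamma]/4\pi$. Two dipoles give $\mu y^2/4\pi$, from (16) with $c=-k^2$ for parallel and $c=-1$ for antiparallel dipoles. Thus

$$
\delta_{\rm eff}=\delta-\frac y2\big[1+(1+\gamma)\delta\big]-\frac{y^2}8\Big[\frac1\delta+3-2\gamma+4\zeta\Big].
$$

We insert this in $\lambda^{\rm eff}_\parallel=2\epsilon_{\rm eff}+u_{\rm eff}^2/4\epsilon_{\rm eff}$, where $\epsilon_{\rm eff}=\delta_{\rm eff}/(1+\delta_{\rm eff})$. The poles again cancel, leaving

$$
\lambda_\parallel^{\rm eff}=\lambda_\parallel-W+\tfrac12W\big[(1-\gamma)\lambda_\parallel-(3-2\gamma)\lambda_\perp\big]-\zeta W^2 . \tag{22}
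$$

Equations (20) and (22) coincide for all $W$ when $\lambda_\parallel=\lambda_\perp$.

Second, Eq. (10) can be tested away from the isotropic point, where there are no logarithms. At $\cos\pi\epsilon=\frac12$ the exact spin amplitude [13] is $c_s^2/2=0.10713$, so (10) gives $c_d^2/2=0.08035$. The DMRG amplitudes in Table I of Ref. [17] combine to $0.0804(1)$.

At the isotropic point we find $G_d\simeq\sqrt{\pi/8}\,r^{-1}(\ln r)^{-3/2}$. The amplitude $0.627$ is somewhat larger than the numerical estimates $0.57$ [17] and $0.60$ [18]. Those estimates require an extrapolation in $1/\ln r$, and the fit in Ref. [17] assumed no correction linear in the running coupling.

Third, Table I compares Eq. (1) with published transition points. The deviation falls from 14% at $J/\omega=2$ to 7% at $J/\omega=4$ and less than 2% at $J/\omega=10$. The last figure is partly fortuitous. The DMRG value there is still rising with system size, and an $O(1/X)$ term with unit coefficient would shift our value by about 2%.

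We turn next to the gap. For $\delta<0$ the soliton mass $M$ of the sine-Gordon model obeys [11]

$$
|u|=\frac{4\Gamma(p)}{\Gamma(1-p)}\left[\frac{M\sqrt\pi\,\Gamma(\frac1{2-2p})}{2\,\Gamma(\frac p{2-2p})}\right]^{2-2p}. \tag{23}
$$

The limit that led to (8) now gives $\lambda^{-1}+\frac12\ln|\lambda|=\ln(\sqrt{\pi/2}\,e^{\gamma-1/2}Mr)$ for $\lambda<0$. There are no bound states at the SU(2) point, so the triplet gap is the two-soliton threshold:

$$
\Delta=\sqrt{8/\pi}\;e^{1/2-\gamma}\,\omega\,|\lambda_{\rm eff}|^{1/2}e^{-1/|\lambda_{\rm eff}|}\,[1+O(W)] . \tag{24}
$$

Fix $\rho=g^2/g_c^2>1$, so that $W=\rho W_c$. Equations (20) and (21) give

$$
\lambda_{\rm eff}=-(\rho-1)\,\lambda\,\big[1+\zeta\rho\lambda+O(\lambda^2)\big]. \tag{25}
$$

Eliminating $e^{-1/\lambda}$ with (8), we find as $\omega/J\to0$

$$
\Delta=4\pi J\sqrt{\rho-1}\,\left(\frac{D\,\omega}{J\sqrt X}\right)^{\rho/(\rho-1)}\big[1+O(1/X)\big],\qquad D=\sqrt{\frac2{\pi^3}}\;e^{(\mu-1)/2}=0.1861 . \tag{26}
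$$

This has the K-T essential singularity at $\rho=1$. Its constants, which had to be fitted in Ref. [3], are now determined for slow phonons.

Equation (26) also shows how the static approximation fails. A static distortion that opens a gap $\Delta$ gains a magnetic energy of order $\Delta^2/v$ per site, at an elastic cost of order $\Delta^3/(v\omega W)$ [1]. The optimum is $\Delta_{\rm static}\sim\omega W\sim\rho\,\omega/X$. Up to logarithms,

$$
\Delta/\Delta_{\rm static}\sim(\omega/J)^{1/(\rho-1)} .
$$

At any fixed multiple of the critical coupling, the static approximation therefore becomes worse as the phonons become slower. The usual condition for its validity, $\Delta_{\rm static}\gtrsim\omega$ [8], requires $g^2/g_c^2\gtrsim\ln(J/\omega)$.

These results extend beyond the model (3). If the phonons disperse with a bandwidth of order $\omega$, they travel only a few sites in a time $1/\omega$, which is negligible compared with $\ell$. Equations (1) and (26) then hold with $\omega$ the zone-boundary frequency and $2g$ the zone-boundary coupling. The dispersion-dependent exponents fitted in Ref. [7] should therefore not survive as $\omega/J\to0$.

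The criterion (21) was derived from the continuum theory alone. It applies to any chain in the same universality class, including a weakly frustrated one, once its $\lambda$ and $G_d$ are supplied. The expansion does not cover $\omega\gtrsim J$, the regime of CuGeO$_3$, where numerical results remain the best available.

In summary, we have obtained the phase boundary of the quantum spin-Peierls chain in the adiabatic limit, with the exact coefficient and scale of its logarithm. The same calculation gives the gap above threshold and identifies the transition with that of the frustrated chain for arbitrarily slow phonons.

**TABLE I.** Critical coupling $g_c/\omega$. The last column solves Eq. (1) without its remainder. The $J/\omega=4$ entry is for phonons on bonds, with the coupling halved to match the zone-boundary coupling of (3).

| $J/\omega$ | Published numerical value | Eq. (1) |
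|---|---|---|
| 2 | 0.318 (64 sites) [3] | 0.275 |
| 4 | 0.335(1) [6] | 0.313 |
| 10 | 0.339 (256 sites) [3] | 0.344 |
| 100 | — | 0.395 |
| 1000 | — | 0.431 |

---

[1] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).

[2] K. Kuboki and H. Fukuyama, J. Phys. Soc. Jpn. **56**, 3126 (1987); G. S. Uhrig, Phys. Rev. B **57**, R14004 (1998).

[3] R. J. Bursill, R. H. McKenzie and C. J. Hamer, Phys. Rev. Lett. **83**, 408 (1999).

[4] A. W. Sandvik and D. K. Campbell, Phys. Rev. Lett. **83**, 195 (1999).

[5] A. Weiße, G. Hager, A. R. Bishop and H. Fehske, Phys. Rev. B **74**, 214426 (2006).

[6] H. Suwa and S. Todo, Phys. Rev. Lett. **115**, 080601 (2015).

[7] C. J. Pearson, W. Barford and R. J. Bursill, Phys. Rev. B **82**, 144408 (2010).

[8] R. Citro, E. Orignac and T. Giamarchi, Phys. Rev. B **72**, 024434 (2005).

[9] P. Sun, D. Schmeltzer and A. R. Bishop, Phys. Rev. B **62**, 11308 (2000).

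[10] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998), Eqs. (2.23), (2.24) and (3.10)–(3.12). The sign of $u$ depends on the origin of $\phi$. With our choice the dimer correlation decays faster than the spin correlation, as in Ref. [12].

[11] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).

[12] F. D. M. Haldane, Phys. Rev. B **25**, 4925 (1982); I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).

[13] S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003); our scheme is their $c=-\frac12$. The leading amplitude in (9) is due to I. Affleck, J. Phys. A **31**, 4573 (1998).

[14] The coefficient $5/8$ differs from that implied by Eq. (5.7) of the preprint of Ref. [10], but it follows from Eqs. (5.3) and (5.4) there. By (6), the transverse correlator is proportional to $r^{-1}\lambda_\perp^{-1/2}q^{\epsilon/4}e^{\kappa\lambda_\parallel}$ for some constant $\kappa$. At small $q$ this is proportional to $r^{\epsilon-1}[1-(\frac12+\frac\epsilon2-4\kappa\epsilon)q]$. Those equations give $1-(\frac12-2\epsilon)q$ for the bracket, so $\kappa=5/8$.

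[15] V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).

[16] Adding the contributions of $\pm k$ in (18) gives

$$
\frac{\pi\mu}{3}=2\int_0^1dk\left[KE'-k^2KK'-\frac{(1+k^2)EE'-2k^2EK'}{1-k^2}\right].
$$

We use Legendre's relation $EK'+KE'-KK'=\pi/2$ and the identities

$$
k\,\partial_k(EE')=EE'-KE'+\frac{k^2E(K'-E')}{1-k^2},
$$

$$
\partial_k[k(1-k^2)KK']=EK'-KE'-k^2KK',\qquad \partial_k[kE(K'-E')]=EK'-3EE'+\frac\pi2 .
$$

The first identity turns the right side into $2\pi+2\int_0^1(3KE'-k^2KK'-5EE')\,dk$. The remaining relations reduce this to $\pi+\frac43\int_0^1(1-5k^2)KK'\,dk$. Equation (2) then follows from $K=\frac\pi2\sum a_m^2k^{2m}$ and $\int_0^1k^{2m}K'\,dk=\pi^2a_m^2/4$. The two sums are $\sum a_m^4=1.118636$ and $\sum a_m^2a_{m+1}^2=0.330004$.

[17] T. Hikihara, A. Furusaki and S. Lukyanov, Phys. Rev. B **96**, 134429 (2017).

[18] T. Vekua and G. Sun, Phys. Rev. B **94**, 014417 (2016). The isotropic amplitudes in Refs. [17,18] refer to one spin component and have been multiplied by 9.
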